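\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Pad}{\mathrm{Pad}}
\newcommand{\Gram}{\mathrm{Gram}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\sav}{\textsc{StretchAndVote}}
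\renewcommand{\algorithmicrequire}{\textbf{Input:}}

\title{Nearly Sample-Optimal Pure-DP Learning of Halfspaces\\ in Polynomial Time via Individualized Accounting and Subsampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time $\eps$-DP algorithm that PAC learns halfspaces over the grid $\{0,\dots,U-1\}^d$ to error $\alpha$ from $O\big(d^2\log U\cdot\log^{3/2}d\,/(\alpha\eps)\big)$ examples. By a lower bound of Feldman and Xiao, this is optimal up to the factor $\log^{3/2}d$. The optimal sample complexity was previously attained only in exponential time. The best polynomial-time bound we know of grows as $d^{2.5}$ and holds only for \emph{approximate}-DP. Our learner is improper. It is a new rescaling algorithm in which each example is charged only for the steps that misclassify it. We turn these individual charges into one-sided DP by occasionally adding dummy examples, and then into two-sided \emph{pure}-DP by the subsampling lemma of Ghazi, Kamath, Kumar, Manurangsi and Sealfon.
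\end{abstract}

\section{Introduction}

In supervised learning, labeled examples are used to find a rule that predicts the labels of new ones. The examples often describe individuals, and the rule can then reveal information about them. This motivates learning under \emph{differential privacy (DP)}, a study initiated in~\cite{BDMN05,KLNRS11}.

\begin{definition}[DP,~\cite{DMNS06}]
A randomized algorithm $\cM$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\cM(S)\in O]\le e^{\eps}\Pr[\cM(S')\in O]+\delta$ for all neighboring datasets $S,S'$ and all events $O$.
\end{definition}

Datasets are \emph{add-remove} neighbors if one is the other plus one example. For learners that take a fixed number of examples, neighbors instead differ by the \emph{replacement} of one example. The case $\delta=0$ is called \emph{pure}-DP, or $\eps$-DP, and the case $\delta>0$ is called \emph{approximate}-DP.

\paragraph{Private Learning of Halfspaces.}
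A halfspace labels $x\in\R^d$ by $+1$ if $\ip{w}{x}\ge\theta$ and by $-1$ otherwise. Private learning requires a discrete domain, and the standard choice is the grid $\{0,\dots,U-1\}^d$; the case $U=2$ is that of Boolean threshold functions. An \emph{$(\alpha,\beta)$-learner} receives i.i.d.\ points from an arbitrary distribution on the domain, labeled by an unknown halfspace. With probability (w.p.) at least $1-\beta$, it must output a hypothesis with error at most $\alpha$. It is \emph{proper} if the hypothesis is always a halfspace.

For constant $\beta$, the sample complexity of this task under pure-DP is $\Theta\big(\frac{d^2\log U}{\alpha\eps}\big)$. The upper bound comes from running the exponential mechanism over all $2^{O(d^2\log U)}$ halfspaces on the grid~\cite{KLNRS11}. The lower bound is due to Feldman and Xiao~\cite{FX15}, with the dependence on $\alpha$ and $\eps$ from~\cite{BNS13}. It holds whenever $\alpha$ and $\beta$ are below absolute constants, and it applies to improper learners.

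\paragraph{Polynomial-Time Learners.}
Much less is known if the learner must be efficient. The rescaled perceptron of Dunagan and Vempala~\cite{DV08} can be implemented with statistical queries, which gives a private learner using $\mathrm{poly}(d,\log U)$ examples (see~\cite{BMNS19}). Explicit bounds come from private linear programming. For homogeneous systems with margin $\gamma$, Kaplan et al.~\cite{KMMST25} gave an $(\eps,\delta)$-DP solver that violates $\tO(d^5\log^{1.5}(1/\gamma)/\eps)$ constraints. Ene et al.~\cite{ENNV25} improved this to $O\big(\frac{d^2}{\eps}\sqrt{\log(1/\gamma)}\log^2\frac{d}{\beta\delta}\big)$. On the grid one can take $\log(1/\gamma)=O(d\log(dU))$, so the latter bound becomes $\tO(d^{2.5}\sqrt{\log U}/\eps)$. Both papers leave open the right dependence on $d$ for efficient algorithms.

These solvers satisfy only approximate-DP. The generic conversion to pure-DP~\cite{LWMW25} needs $\log(1/\delta)$ to be at least the description length of the output, which raises the exponent of $d$ further. Under pure-DP the target is known exactly, and so the question is a sharp one: \emph{Can a polynomial-time pure-DP learner for halfspaces match the sample complexity of the exponential mechanism?}

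\subsection{Our Results}

We show that it can, up to a factor polylogarithmic in $d$. Throughout, $d,U\ge2$, $\eps\in(0,1]$ and $\alpha,\beta\in(0,1/2)$.

\begin{theorem}\label{thm:grid}
There is a polynomial-time $\eps$-DP $(\alpha,\beta)$-learner for halfspaces over $\{0,\dots,U-1\}^d$ whose sample complexity is
\[
O\left(\frac{d^2\log d\,\sqrt{\log U\cdot\log(dU)}}{\alpha\eps}\cdot\log\frac1\beta\right).
\]
\end{theorem}

For constant $\beta$, this exceeds the lower bound of~\cite{FX15} by a factor of $O(\log^{3/2}d)$, and by $O(\log d)$ when $U\ge d$. The dependence on $U$, $\alpha$ and $\eps$ is optimal. When $\log U\le d^{1-\Omega(1)}$, the bound is also polynomially smaller than the approximate-DP bound that follows from~\cite{ENNV25}.

Theorem~\ref{thm:grid} is the case $|\cG|=U^d$ of the following result, which improves on smaller domains and also covers worst-case datasets.

\begin{theorem}\label{thm:general}
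Let $\cG\subseteq\{-U,\dots,U\}^d$ be a public set of at least two points that can be sampled uniformly in polynomial time. Let $K^\star=d^{3/2}\log d\,\sqrt{\log|\cG|\cdot\log(dU)}$.
\begin{enumerate}
\item[(i)] For every $n$, there is a polynomial-time $\eps$-DP algorithm with the following guarantee. Given at most $n$ points of $\cG$ labeled by a halfspace, w.p.\ at least $3/4$ it outputs a hypothesis that misclassifies $O(K^\star/\eps)$ of them.
\item[(ii)] There is a polynomial-time $\eps$-DP $(\alpha,\beta)$-learner for halfspaces over $\cG$ that uses $O\big(\frac{K^\star}{\alpha\eps}\log\frac1\beta\big)$ examples.
\end{enumerate}
\end{theorem}

Privacy holds for all inputs, whether or not they are consistent with a halfspace. Our hypothesis is a weighted vote of halfspaces, with weights that depend on the point being classified, and it can be evaluated in polynomial time. Running times are in expectation, on every input. They count real arithmetic operations, including square roots, and draws from Gaussian and Bernoulli distributions.

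\subsection{Technical Overview}

\paragraph{One-Sided DP and Subsampling.}
Our starting point is an idea of Ghazi et al.~\cite{GKKMS24}. Suppose that \emph{adding} an example can at most double the probability of any output. Then running the algorithm on a random $\Theta(\eps)$-fraction of the data is $\eps$-DP. They prove such one-sided guarantees by individualized accounting, where an example pays only for the rounds that it influences. Their argument needs scores that are monotone in the dataset. Our algorithm asks for sums of vectors, which have no such monotonicity.

\paragraph{From Individual Budgets to One-Sided DP.}
We answer vector queries with Gaussian noise, and require that the squared norms of the contributions of any one example sum to at most $\rho$. The log-likelihood of a transcript is then a quadratic function of the multiplicity of that example, with second derivative at least $-\rho$. So if one more copy makes a transcript much more likely, $r$ more copies make it exponentially more likely. We therefore sometimes pad the input with $r\approx\log|\cG|$ copies of a random example, which gives one-sided DP for $\rho\approx1/r$. Most of the time nothing is added, and the utility analysis can ignore the padding. This step is a one-sided variant of the input smoothing recently introduced by Zou~\cite{Zou26} for query release.

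It remains to classify all but $\tO(d^{3/2}\sqrt{\log U/\rho})$ examples within budget $\rho$. This is the main new part of the paper.

\paragraph{Stretching and Voting.}
We maintain a linear map $B$ and a unit vector $f$. Each step stretches space slightly along $f$, and then moves $f$ toward the examples that it misclassifies. The move is a noisy version of the modified perceptron update of Blum et al.~\cite{BFKV98}, and stretching along a nearly feasible direction comes from~\cite{DV08}. Unlike a linear programming solver, we never wait for $f$ to be correct. Every step casts a vote on every point, weighted by the squared cosine between $f$ and the transformed point. A point retires once it has received enough votes. The privacy cost of an example is proportional to the weight of the \emph{wrong} votes it receives. A single quantity thus controls both privacy and error.

\paragraph{Counting Epochs.}
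The run is divided into epochs, each starting from a random $f$. The wrong votes in an epoch have total weight $\tO(\sqrt{d\log U/\rho})$. Analyses that track the margin need about $d^2\log(dU)$ rescalings, which is too many. We track the volume spanned by the unretired examples instead. These are integer vectors and they remain short under $B$, so the volume can double only $O(d\log(dU))$ times.

The difficulty is that their span $V$ is private and may be a proper subspace. A direction orthogonal to $BV$ misclassifies nothing, but stretching along it achieves nothing. We never compute $V$. We show that stretching exactly preserves the product of the squared volume on $V$ and a suitably scaled correlation of $f$ with the target. The perceptron update can only increase this product, while the scale is driven toward zero. Hence the volume must grow.

\section{Preliminaries}

\paragraph{Examples as Vectors.}
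Let $D=d+1$. We encode a point $x\in\cG$ with label $\sigma\in\{\pm1\}$ as the nonzero integer vector $a=\sigma\cdot(x,1)$. Let $\cX$ be the set of these vectors. Then $|\cX|=2|\cG|$, and $\|a\|^2\le DU^2$ for all $a\in\cX$; all norms are Euclidean. A dataset $S$ is a multiset over $\cX$, and sums over $S$ count multiplicities. We write $S+ja$ for $S$ with $j$ more copies of $a$.

A dataset is \emph{separable} if some $w^*\in\R^D$ has $\ip{w^*}{a}>0$ for all $a\in S$. Data labeled by a halfspace is separable: since $\cG$ is finite, we may lower $\theta$ slightly so that no point lies on the boundary, and take $w^*=(w,-\theta)$.

Our hypotheses are given by functions $H:\cX\to\R$ with $H(-a)=-H(a)$. The prediction on $x$ is $+1$ if $H(x,1)>0$ and $-1$ otherwise. It is correct on every example $a$ with $H(a)>0$. We say that $H$ \emph{errs} on $a$ if $H(a)\le0$. We write $z_-=\max\{-z,0\}$.

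\paragraph{One-Sided DP and Subsampling.}
Following~\cite{KDHMM20,GKKMS24}, $\cM$ is \emph{$\eps_0$-add-DP} if $\Pr[\cM(S+a)\in O]\le e^{\eps_0}\Pr[\cM(S)\in O]$ for all $S$, $a$ and $O$. Let $\cS_p(S)$ keep each example of $S$ independently w.p.\ $p$.

\begin{lemma}[\cite{GKKMS24}]\label{lem:subsample}
If $\cM$ is $\ln(2)$-add-DP and $p=1-e^{-\eps}$, then $S\mapsto\cM(\cS_p(S))$ is $\eps$-DP for add-remove neighbors.
\end{lemma}

Indeed, if an event has probability $q$ on input $S$, then its probability on $S+a$ lies between $(1-p)q$ and $(1+p)q$.

\paragraph{Standard Inequalities.}
Ville's inequality says that a nonnegative supermartingale $(Z_j)$ satisfies $\Pr[\max_jZ_j\ge\lambda]\le\E[Z_0]/\lambda$. The Donsker--Varadhan inequality says that $\KL(P\|Q)\ge\E_P[\psi]-\ln\E_Q[e^{\psi}]$ for every bounded $\psi$. We write $\Gram(b_1,\dots,b_k)=\det(\ip{b_i}{b_j})_{i,j}$ for the squared volume spanned by $b_1,\dots,b_k$; the empty list has value $1$. It satisfies
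\begin{equation}\label{eq:hadamard}
\Gram(b_1,\dots,b_k)\le\Gram(b_1,\dots,b_{k-1})\cdot\|b_k\|^2.
\end{equation}

\section{From Individual Budgets to One-Sided DP}\label{sec:budget}

We start with the class of algorithms that we will make private. It is the Gaussian case of the individual filters of Feldman and Zrnic~\cite{FZ21}.

\begin{definition}
A \emph{Gaussian-query algorithm} draws data-independent randomness $\omega$ and then runs for $T$ steps. In step $t$ it chooses a query $v_t:\cX\to\R^D$ as a function of $(\omega,y_1,\dots,y_{t-1})$, and receives
\[
y_t=\sum_{b\in S}v_t(b)+\xi_t,\qquad \xi_t\sim\cN(0,I_D).
\]
Its output is a function of the \emph{transcript} $(\omega,y_1,\dots,y_T)$. The \emph{cost} of $a\in\cX$ is $c(a)=\sum_t\|v_t(a)\|^2$. The algorithm has \emph{budget $\rho$} if $c(a)\le\rho$ for every $a\in\cX$ and every transcript.
\end{definition}

An algorithm that stops early is viewed as asking zero queries afterwards. Let $\pi_S$ be the density of $(y_1,\dots,y_T)$ given $\omega$ on input $S$. For a fixed transcript the queries are fixed, and $\pi_S$ is a product of Gaussian densities. Expanding the squares gives
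\begin{equation}\label{eq:quadratic}
\ln\pi_{S+ja}=\ln\pi_S+j\ell-\frac{j^2}{2}c(a),\qquad\text{where }\ \ell=\sum_t\Big\langle y_t-\sum_{b\in S}v_t(b),\,v_t(a)\Big\rangle.
\end{equation}

Let $r=\lceil2\log_2(8|\cX|)\rceil$. The operator $\Pad$ draws $N\ge0$ with $\Pr[N=i]=\frac78\cdot8^{-i}$. It then draws $b_1,\dots,b_N$ independently and uniformly from $\cX$, and adds $r$ copies of each to the dataset. In particular, it changes nothing w.p.\ $7/8$.

\begin{lemma}\label{lem:pad}
If $\cA$ is a Gaussian-query algorithm with budget $\rho\le\ln(2)/r$, then $S\mapsto\cA(\Pad(S))$ is $\ln(2)$-add-DP.
\end{lemma}

\begin{proof}
Fix a transcript and $a\in\cX$. Comparing the cases $j=0,1,r$ of~\eqref{eq:quadratic}, every dataset $S'$ satisfies
\[
\pi_{S'+a}=e^{(r-1)c(a)/2}\,\pi_{S'}^{1-1/r}\,\pi_{S'+ra}^{1/r}\le\sqrt2\,\pi_{S'}^{1-1/r}\,\pi_{S'+ra}^{1/r}.
\]
Take $S'=\Pad(S)$ and average over the padding. By H\"older's inequality,
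\[
\E[\pi_{\Pad(S)+a}]\le\sqrt2\,\big(\E[\pi_{\Pad(S)}]\big)^{1-1/r}\big(\E[\pi_{\Pad(S)+ra}]\big)^{1/r}.
\]
The sequence $(b_1,\dots,b_i)$ is drawn w.p.\ $\frac78(8|\cX|)^{-i}$. Appending $a$ is an injective map on sequences. It adds $r$ copies of $a$ to the dataset and divides the probability by $8|\cX|$. Therefore $\E[\pi_{\Pad(S)+ra}]\le8|\cX|\cdot\E[\pi_{\Pad(S)}]$. Since $(8|\cX|)^{1/r}\le\sqrt2$, we obtain
\[
\E[\pi_{\Pad(S)+a}]\le2\,\E[\pi_{\Pad(S)}].
\]
The two expectations are the densities of the transcript on inputs $S+a$ and $S$. Integrating over the transcripts that lead to a given event completes the proof.
\end{proof}

Together with Lemma~\ref{lem:subsample}, this gives the form that we will use.

\begin{corollary}\label{cor:pure}
Let $\cA$ be as in Lemma~\ref{lem:pad} and let $p=1-e^{-\eps/2}$. Then $S\mapsto\cA(\Pad(\cS_p(S)))$ is $(\eps/2)$-DP for add-remove neighbors, and hence $\eps$-DP for replacement neighbors.
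\end{corollary}

The individual costs also control the error on examples that the algorithm has not seen. The next lemma is an instance of leave-one-out KL stability (cf.~\cite{FS18}). For a run that outputs $H$, define the \emph{charge} of $a$ as
\[
\phi(a)=2\cdot\ind[H(a)\le0]+c(a).
\]

\begin{lemma}\label{lem:loo}
For every Gaussian-query algorithm with budget $\rho$, every $S$ and every $a\in\cX$, we have $\Pr_S[H(a)\le0]\le\E_{S+a}[\phi(a)]$, where the subscript denotes the input.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the laws of the transcript on $S+a$ and $S$. Under $P$, \eqref{eq:quadratic} gives $\ln(\pi_{S+a}/\pi_S)=\sum_t\ip{\xi_t}{v_t(a)}+c(a)/2$. Each $v_t$ is chosen before $\xi_t$ is drawn, so $\KL(P\|Q)=\E_P[c(a)]/2$. Let $O$ be the event $H(a)\le0$. The Donsker--Varadhan inequality with $\psi=-\ln(2)\ind_O$ gives
\[
\KL(P\|Q)\ge-\ln(2)P(O)-\ln\big(1-Q(O)/2\big)\ge-P(O)+Q(O)/2.
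\]
Rearranging proves the lemma.
\end{proof}

\section{Algorithm: Stretch and Vote}\label{sec:alg}

The algorithm is given a budget $\rho\in(0,1]$ and a public bound $n$ on the size of the dataset. It uses the parameters
\begin{equation}\label{eq:params}
\begin{gathered}
\Lambda=\ln(1600DU),\qquad\Delta=\sqrt{2000D\Lambda/\rho},\qquad\eta=\frac1{n+\Delta},\qquad\kappa=\Delta\eta,\\
\nu=\sqrt{\frac{\kappa}{1000D}},\qquad J=\Big\lceil\frac2\kappa\ln(1600D)\Big\rceil,\qquad R=\lceil180D\Lambda+80\ln n\rceil.
\end{gathered}
\end{equation}
Here $\eta$ is the step size, $\kappa$ is the rate of stretching and $\nu$ is the noise level. Note that $\eta n\le1$ and $\kappa\le1\le\Lambda$.

The full description is in Algorithm~\ref{alg:sav}. Each $a\in\cX$ has a \emph{mass} $m(a)$, and $a$ is \emph{active} as long as $m(a)<\Lambda$. An iteration of the outer loop is an \emph{epoch}, and an iteration of the inner loop is a \emph{step}. In the probability-zero event that a vector to be normalized is $0$, we use any fixed unit vector.

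\begin{algorithm}[t]
\caption{$\sav_{\rho,n}$}\label{alg:sav}
\begin{algorithmic}
\REQUIRE Dataset $S$, accessed only through Gaussian queries; parameters as in~\eqref{eq:params}
\STATE $B\gets I_D$; \ $m(a)\gets0$ and $H(a)\gets0$ for all $a\in\cX$
\FOR{$k=1,\dots,R$}
\STATE $\zeta\sim\cN(0,I_D)$; \ $f\gets\zeta/\|\zeta\|$; \ $s\gets\|\zeta\|/\sqrt D$; \ $j\gets0$
\WHILE{$j<J$ and $s>1/(4\sqrt D)$}
\STATE $B\gets\big(I+(\sqrt{1+\kappa}-1)ff^\top\big)B$ \hfill (stretch)
\STATE $u(a)\gets Ba/\|Ba\|$ and $z(a)\gets\ip{f}{u(a)}$ for all $a\in\cX$
\STATE $v(a)\gets\frac\eta\nu\,z(a)_-\,u(a)$ if $a$ is active, and $v(a)\gets0$ otherwise
\STATE $y\gets\sum_{a\in S}v(a)+\cN(0,I_D)$ \hfill (query)
\FOR{all active $a\in\cX$}
\STATE $m(a)\gets m(a)+\kappa z(a)^2$; \ $H(a)\gets H(a)+\kappa z(a)|z(a)|$ \hfill (vote)
\ENDFOR
\STATE $f'\gets f+\nu y$; \ $f\gets f'/\|f'\|$; \ $s\gets s\|f'\|/\sqrt{1+\kappa}$; \ $j\gets j+1$
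\ENDWHILE
\ENDFOR
\STATE \textbf{return} $H$, represented by the list of the directions $f$ used in the stretches
\end{algorithmic}
\end{algorithm}

The loops over $\cX$ are implicit. For any $a$, the values $Ba$, $m(a)$ and $H(a)$ can be computed from the list of directions with $O(D)$ operations per step. So the algorithm maintains them only for $a\in S$. There are at most $RJ=\mathrm{poly}(n,D,\log U)$ steps, and thus running the algorithm and evaluating $H$ both take polynomial time. Since $z(-a)=-z(a)$ and $m(-a)=m(a)$, we have $H(-a)=-H(a)$.

\begin{theorem}\label{thm:sav}
$\sav_{\rho,n}$ is a Gaussian-query algorithm with budget $\rho$. On every separable dataset $S$ with $|S|\le n$,
\[
\E\Big[\sum_{a\in S}\phi(a)\Big]\le K:=450\,D\Delta\big(\ln(16D)+2\big)=O\Big(D^{3/2}\log D\,\sqrt{\log(DU)/\rho}\Big).
\]
\end{theorem}

Let $m^-(a)$ be the sum of $\kappa z(a)_-^2$ over the steps at whose start $a$ is active. This is the weight of the wrong votes on $a$. It determines both the cost and the outcome of the vote.

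\begin{lemma}\label{lem:cost}
For every transcript and every $a\in\cX$, we have $c(a)=\rho\,m^-(a)/(2\Lambda)\le\rho$. If $a$ is inactive at the end and $H$ errs on $a$, then $m^-(a)\ge\Lambda/2$.
\end{lemma}

\begin{proof}
By~\eqref{eq:params}, $c(a)=\frac{\eta^2}{\nu^2\kappa}m^-(a)=\frac{1000D}{\Delta^2}m^-(a)=\frac{\rho}{2\Lambda}m^-(a)$. A step adds at most $\kappa$ to the mass, so $m^-(a)\le m(a)<\Lambda+\kappa\le2\Lambda$. The second claim follows from $H(a)=m(a)-2m^-(a)$ and $m(a)\ge\Lambda$.
\end{proof}

For the rest of this section, fix a separable $S$ with $|S|\le n$ and a vector $w^*$ that separates it. An epoch is \emph{live} if some example of $S$ is active at its start.

\subsection{Analysis of One Epoch}

Consider a live epoch, and condition on everything that happened before it. Let $\tau\le J$ be its number of steps. Let $B_j,f_j,s_j$ be the values after its $j$th step, with $j=0$ denoting the initial values. Let $\cF_j$ be the information in $\zeta$ and in the noise vectors $\xi_1,\dots,\xi_j$ of this epoch. With $u$ and $z$ as computed in step $j$, define
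\[
g_j=\sum_{a\in S\text{ active}}z(a)_-\,u(a),\qquad L_j=\sum_{a\in S\text{ active}}z(a)_-^2.
\]
The event $\{\tau\ge j\}$ and the values $B_j,g_j,L_j$ are determined by $\cF_{j-1}$. The update is
\begin{equation}\label{eq:update}
s_jf_j=\frac{s_{j-1}}{\sqrt{1+\kappa}}\big(f_{j-1}+\eta g_j+\nu\xi_j\big).
\end{equation}

Misclassified examples shrink the scale $s$, and the epoch ends once $s$ is small. This bounds the weight of the wrong votes.

\begin{lemma}\label{lem:energy}
We have $\E\big[\sum_{j\le\tau}\eta L_j\big]\le\ln(16D)+2$. Moreover, $\E\big[s_j^2\,\ind[\tau\ge j]\big]\le e^{-\kappa j/2}$ for every $j\ge0$.
\end{lemma}

\begin{proof}
By definition $\ip{f_{j-1}}{g_j}=-L_j$, and by Cauchy--Schwarz $\|g_j\|^2\le nL_j$. Since $\eta n\le1$, on the event $\{\tau\ge j\}$ we have
\[
\E\big[\|f_{j-1}+\eta g_j+\nu\xi_j\|^2\mid\cF_{j-1}\big]\le1-2\eta L_j+\eta^2nL_j+\nu^2D\le e^{-\eta L_j+\kappa/1000}.
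\]
Also $1+\kappa\ge2^\kappa$, and $\ln2-1/1000>1/2$. So~\eqref{eq:update} gives $\E[s_j^2\mid\cF_{j-1}]\le s_{j-1}^2e^{-\eta L_j-\kappa/2}$ on this event. It follows that
\[
Z_j=s_{\min\{j,\tau\}}^2\exp\Big(\sum_{i\le\min\{j,\tau\}}\big(\eta L_i+\kappa/2\big)\Big)
\]
is a nonnegative supermartingale, with $\E[Z_0]=\E\|\zeta\|^2/D=1$. The second claim holds because $Z_j\ge s_j^2e^{\kappa j/2}$ when $\tau\ge j$.

For the first claim, let $Z^*=\max\{1,\max_jZ_j\}$. By Ville's inequality, $\E[\ln Z^*]\le\int_0^\infty e^{-\lambda}d\lambda=1$. If $\tau\ge1$, then $s_{\tau-1}^2>1/(16D)$ because step $\tau$ was executed. Hence $\sum_{j<\tau}\eta L_j\le\ln(16D)+\ln Z^*$. The last step contributes $\eta L_\tau\le\eta n\le1$.
\end{proof}

We next show that the epoch makes progress. Let $V$ be the span of the examples of $S$ that are active at the \emph{start} of the epoch. For any basis $b_1,\dots,b_{\dim V}$ of $V$, let
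\[
\Gamma_j=\frac{\Gram(B_jb_1,\dots,B_jb_{\dim V})}{\Gram(B_0b_1,\dots,B_0b_{\dim V})}.
\]
This ratio does not depend on the basis. Let $w_j$ be the unique vector in $B_jV$ such that
\[
\ip{w_j}{B_jb}=\ip{w^*}{b}\qquad\text{for all }b\in V.
\]
Thus $w_j$ is the target, restricted to $V$ and written in the current coordinates. Both $\Gamma_j$ and $w_j$ are determined by $\cF_{j-1}$, and $w_0$ does not depend on $\zeta$. They appear only in the analysis.

\begin{lemma}\label{lem:invariant}
For $1\le j\le\tau$, we have $\Gamma_j\ge\Gamma_{j-1}$, \ $0<\|w_j\|\le\|w_{j-1}\|$, and
\[
\Gamma_j\ip{f_{j-1}}{w_j}=\sqrt{1+\kappa}\;\Gamma_{j-1}\ip{f_{j-1}}{w_{j-1}}.
\]
\end{lemma}

\begin{proof}
Write $f=f_{j-1}$ and $M=I+(\sqrt{1+\kappa}-1)ff^\top$. Then $B_j=MB_{j-1}$, $M^2=I+\kappa ff^\top$ and $Mf=\sqrt{1+\kappa}\,f$. Let $W=B_{j-1}V$, let $\Pi$ be the orthogonal projection onto $W$, and let $\vartheta=\|\Pi f\|^2$.

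The image under $M$ of an orthonormal basis of $W$ has Gram matrix $I+\kappa hh^\top$, where $h$ lists the coordinates of $\Pi f$ in that basis. Therefore $\Gamma_j=(1+\kappa\vartheta)\Gamma_{j-1}$.

Next, $\|w_j\|=\max_{b\in V\setminus\{0\}}\ip{w^*}{b}/\|B_jb\|$. This is positive because $V$ contains an example of $S$. It does not increase with $j$ because $M$ shortens no vector.

Finally, write $w_j=Mq$ with $q\in W$. For all $b\in W$,
\[
\ip{w_{j-1}}{b}=\ip{w_j}{Mb}=\ip{q}{b}+\kappa\ip{f}{q}\ip{f}{b}.
\]
Taking $b=\Pi f$ gives $\ip{w_{j-1}}{f}=(1+\kappa\vartheta)\ip{f}{q}$. On the other hand, $\ip{f}{w_j}=\ip{Mf}{q}=\sqrt{1+\kappa}\,\ip{f}{q}$. Combining these two equations with $\Gamma_j=(1+\kappa\vartheta)\Gamma_{j-1}$ gives the identity.
\end{proof}

We call a live epoch \emph{successful} if $\Gamma_\tau>2$.

\begin{lemma}\label{lem:progress}
Conditioned on the past, a live epoch is successful w.p.\ at least $1/10$.
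\end{lemma}

\begin{proof}
Let $C_j=s_j\Gamma_j\ip{f_j}{w_j}/\|w_0\|$. By~\eqref{eq:update} and Lemma~\ref{lem:invariant},
\[
C_j=C_{j-1}+\frac{s_{j-1}\Gamma_j}{\sqrt{1+\kappa}\,\|w_0\|}\ip{\eta g_j+\nu\xi_j}{w_j}.
\]
Every example $a\in S$ that is active in step $j$ lies in $V$, so $\ip{u(a)}{w_j}=\ip{w^*}{a}/\|B_ja\|>0$. Hence $\ip{g_j}{w_j}\ge0$. Define
\[
Y=\sum_{j=1}^J\ind[\tau\ge j\text{ and }\Gamma_j\le2]\cdot\frac{\nu\,s_{j-1}\Gamma_j}{\sqrt{1+\kappa}\,\|w_0\|}\ip{\xi_j}{w_j}.
\]
Since $\Gamma_j$ is nondecreasing, we conclude that
\begin{equation}\label{eq:corr}
\Gamma_\tau\le2\quad\Longrightarrow\quad C_0+Y\le C_\tau\le2s_\tau,
\end{equation}
where the last inequality uses $\|w_\tau\|\le\|w_0\|$. We now bound the three quantities in~\eqref{eq:corr}.
\begin{itemize}
\item $C_0=\ip{\zeta}{w_0}/(\sqrt D\|w_0\|)$ is distributed as $\cN(0,1/D)$. So $\Pr[C_0\ge1/\sqrt D]\ge0.158$.
\item The terms of $Y$ are martingale differences. The $j$th has conditional variance at most $4\nu^2s_{j-1}^2\ind[\tau\ge j]$. By Lemma~\ref{lem:energy} and $1-e^{-\kappa/2}\ge\kappa/3$,
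\[
\E[Y^2]\le\frac{4\nu^2}{1-e^{-\kappa/2}}\le\frac{12\nu^2}{\kappa}=\frac{0.012}{D}.
\]
By Chebyshev's inequality, $\Pr[|Y|\ge1/(2\sqrt D)]\le0.048$.
\item If $s_\tau>1/(4\sqrt D)$, then $\tau=J$. By Lemma~\ref{lem:energy} and Markov's inequality, this happens w.p.\ at most $16D\,e^{-\kappa J/2}\le0.01$.
\end{itemize}
So w.p.\ at least $0.158-0.048-0.01=0.1$, we have $C_0+Y>1/(2\sqrt D)\ge2s_\tau$. By~\eqref{eq:corr}, $\Gamma_\tau>2$ in this case.
\end{proof}

\subsection{Analysis of All Epochs}

The integrality of the examples limits how often an epoch can succeed. The argument is similar in spirit to the volume bound for outlier removal in~\cite{DV04}.

\begin{lemma}\label{lem:volume}
In every run, at most $9D\Lambda$ epochs are successful.
\end{lemma}

\begin{proof}
We first bound the lengths of active examples. Consider a step that stretches along $f$, and let $\chi=\ip{f}{Ba}^2/\|Ba\|^2\in[0,1]$ be the squared cosine before the stretch. The stretch multiplies $\|Ba\|^2$ by $1+\kappa\chi$. Afterwards, $z(a)^2=(1+\kappa)\chi/(1+\kappa\chi)\ge\chi$. So the step multiplies $\|Ba\|^2$ by at most $e^{\kappa z(a)^2}$.

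Let $B^{(k)}$ be the value of $B$ at the start of epoch $k$, and let $B^{(R+1)}$ be its final value. If $a$ is active at the start of epoch $k$, then $\|B^{(k)}a\|^2\le DU^2e^{\Lambda}\le e^{3\Lambda}$. Since $\kappa J\le2\Lambda+1\le3\Lambda$, it follows that
\begin{equation}\label{eq:short}
\|B^{(k+1)}a\|^2\le e^{6\Lambda}.
\end{equation}

An inactive example never becomes active again, so the live epochs are $1,\dots,k^*$ for some $k^*$. Let $V_k$ and $\Gamma^{(k)}$ be the subspace $V$ and the final ratio $\Gamma_\tau$ of epoch $k$. Set $V_{k^*+1}=\{0\}$ and $d_k=\dim V_k$. Then $V_1\supseteq\dots\supseteq V_{k^*+1}$. Going from $k=k^*$ down to $1$, extend the basis $b_1,\dots,b_{d_{k+1}}$ of $V_{k+1}$ to a basis $b_1,\dots,b_{d_k}$ of $V_k$, using examples that are active at the start of epoch $k$. Let
\[
G_k=\Gram(B^{(k)}b_1,\dots,B^{(k)}b_{d_k}).
\]
Then $G_{k^*+1}=1$. Also $G_1\ge1$, since it is the Gram determinant of linearly independent integer vectors. By~\eqref{eq:hadamard} and~\eqref{eq:short},
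\[
\Gamma^{(k)}G_k=\Gram(B^{(k+1)}b_1,\dots,B^{(k+1)}b_{d_k})\le G_{k+1}\cdot e^{6\Lambda(d_k-d_{k+1})}.
\]
Multiplying over $k\le k^*$ gives $\prod_k\Gamma^{(k)}\le e^{6D\Lambda}$. Every factor is at least $1$, and a successful epoch has a factor larger than $2$. So there are at most $6D\Lambda/\ln2\le9D\Lambda$ successful epochs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sav}]
The queries and the output depend only on the initial vectors $\zeta$ and on earlier answers, so this is a Gaussian-query algorithm. It has budget $\rho$ by Lemma~\ref{lem:cost}.

By Lemmas~\ref{lem:progress} and~\ref{lem:volume}, the expected number of live epochs is at most $90D\Lambda$. A live epoch increases $\sum_{a\in S}m^-(a)$ by $\kappa\sum_jL_j=\Delta\sum_j\eta L_j$, and other epochs do not change this sum. Lemma~\ref{lem:energy} therefore gives
\begin{equation}\label{eq:wrong}
\E\Big[\sum_{a\in S}m^-(a)\Big]\le90D\Lambda\cdot\Delta\big(\ln(16D)+2\big)=\frac{\Lambda K}{5}.
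\end{equation}

Let $I_k$ indicate that epoch $k$ is successful or not live. By Lemma~\ref{lem:progress}, $\sum_kI_k$ stochastically dominates a binomial variable with parameters $R$ and $1/10$. If an example of $S$ is active at the end, then all epochs are live, and so $\sum_kI_k\le9D\Lambda\le R/20$. By the Chernoff bound, this has probability at most $e^{-R/80}\le1/n$. Hence, in expectation, at most one example of $S$ is active at the end.

By Lemma~\ref{lem:cost} and~\eqref{eq:wrong}, the expected number of examples of $S$ on which $H$ errs is at most $2K/5+1$, and $\E[\sum_{a\in S}c(a)]\le K/10$. The expected total charge is thus at most $4K/5+2+K/10\le K$.
\end{proof}

\section{Application to Private Learning}

We now combine Sections~\ref{sec:budget} and~\ref{sec:alg}. Let $\rho=\ln(2)/r$, $p=1-e^{-\eps/2}\ge\eps/3$ and $\cA=\sav_{\rho,n+1}$. Our private algorithm is
\[
\cM(S)=\cA\big(\Pad(\cS_p(S))\big).
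\]
It is $\eps$-DP by Theorem~\ref{thm:sav} and Corollary~\ref{cor:pure}. The padding has expected size $r/7$, so the expected running time is polynomial. Since $1/\rho=O(\log|\cG|)$, the bound $K$ of Theorem~\ref{thm:sav} is $O(K^\star)$, and it does not depend on $n$.

With probability $7/8$, independently of everything else, there is no padding. In that case $\cM$ behaves as $\cM_0(S)=\cA(\cS_p(S))$, whose error we bound next.

\begin{lemma}\label{lem:sampled}
If $S$ is separable and $|S|\le n+1$, then
\[
\sum_{a\in S}\Pr[\cM_0(S-a)\text{ errs on }a]\le\frac Kp\qquad\text{and}\qquad\sum_{a\in S}\Pr[\cM_0(S)\text{ errs on }a]\le\frac Kp.
\]
\end{lemma}

\begin{proof}
Let $\phi_a$ be the expected charge of $a$ when $\cA$ is run on $\cS_p(S-a)+a$. This input is distributed as $\cS_p(S)$ conditioned on keeping $a$. Every subsample of $S$ is separable, so Theorem~\ref{thm:sav} gives
\[
p\sum_{a\in S}\phi_a=\E\Big[\sum_{a\in\cS_p(S)}\phi(a)\Big]\le K.
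\]
Averaging Lemma~\ref{lem:loo} over the subsample shows that $\cM_0(S-a)$ errs on $a$ w.p.\ at most $\phi_a$. This proves the first bound. For the second, condition on whether $a$ is kept. If it is not, the previous sentence applies. If it is, the probability of erring on $a$ is at most $\phi_a$ by the definition of the charge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For (i), we run $\cM$. By the second bound of Lemma~\ref{lem:sampled} and Markov's inequality, $\cM_0(S)$ errs on at most $8K/p\le24K/\eps$ examples w.p.\ at least $7/8$. So $\cM$ does so w.p.\ at least $(7/8)^2>3/4$.

For (ii), let $n=\lceil48K/(\alpha\eps)\rceil$. Apply the first bound of Lemma~\ref{lem:sampled} to $n+1$ i.i.d.\ examples. By symmetry, the hypothesis that $\cM_0$ computes from $n$ i.i.d.\ examples has expected error at most
\[
\frac{K}{p(n+1)}\le\frac{\alpha}{16}.
\]
By Markov's inequality, $\cM$ outputs a hypothesis with error at most $\alpha/4$ w.p.\ at least $\frac78\cdot\frac34>\frac12$. A standard argument, given in Appendix~\ref{app:confidence}, turns this into an $\eps$-DP $(\alpha,\beta)$-learner with $O(n\log(1/\beta))$ examples.
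\end{proof}

\section{Conclusion and Open Questions}

We have shown that requiring polynomial time increases the pure-DP sample complexity of halfspaces by at most a factor of $O(\log^{3/2}d)$, for constant confidence. We do not know whether this factor is needed. One $\log d$ in our bound is the price of amplifying the $1/\sqrt D$ correlation of a random start in each epoch. Our dependence on $\log(1/\beta)$ is also multiplicative, whereas for the exponential mechanism it is additive.

The main limitation is that the learner is improper. Retiring examples is what keeps the number of epochs nearly linear in $d$, but it leaves us without a single direction that is correct on most of them. It remains open whether a proper polynomial-time pure-DP learner can use $\tO(d^2\log U/(\alpha\eps))$ examples.

\appendix

\section{Additional Related Work}

\paragraph{Halfspaces under Approximate-DP.}
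Under approximate-DP, the dependence on $U$ can be far smaller than the pure-DP lower bound. Starting with~\cite{BMNS19}, this line of work obtained sample complexities of roughly $d^{2.5}2^{\log^*U}$~\cite{KMST20} and $d^{5.5}\log^*U$~\cite{NTY25}, without a polynomial bound on the running time. See~\cite{KT26} for recent work on this question and~\cite{MY26} for general Littlestone classes. On the efficient side, Chu and Zhang~\cite{CZ26} extend the private rescaling perceptron of~\cite{ENNV25} to conic constraints, again under approximate-DP. The solvers of~\cite{KMMST25,ENNV25} return a single vector, so they yield proper learners, which ours does not.

\paragraph{Pure-DP from Curvature Bounds.}
Fitzsimons~\cite{Fit26} obtained the square-root rate for pure-DP query release by modifying the law of a multiplicative weights transcript. Zou~\cite{Zou26} obtained it in time polynomial in the size of the universe. Zou's principle is that a lower bound on the second derivative of the log-likelihood, together with a sparse perturbation of the input histogram, implies pure-DP. Lemma~\ref{lem:pad} rests on the same principle. Our version perturbs the input only by adding examples, leaves the other direction to Lemma~\ref{lem:subsample}, and never enumerates the universe.

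\paragraph{Individual Budgets and Noisy Iterations.}
Retiring a record once it has used up its own budget appears in~\cite{KMS21,FZ21,GKKMS24}. The modified perceptron of~\cite{BFKV98} starts from a random vector and keeps its correlation with the target while its norm decreases. Hardt and Price~\cite{HP14} analyze the related power method under noise. Lemma~\ref{lem:progress} follows this pattern. What is new is the invariant of Lemma~\ref{lem:invariant}, which lets the argument run while space is being stretched and within an unknown subspace.

\section{Boosting the Confidence}\label{app:confidence}

We complete the proof of Theorem~\ref{thm:general}(ii). Let $k=\lceil\log_2(2/\beta)\rceil$ and $n'=\lceil32\ln(4k/\beta)/(\alpha\eps)\rceil$. Run $\cM$ on $k$ disjoint samples of size $n$ to obtain hypotheses $h_1,\dots,h_k$. Let $e_i$ be the number of mistakes of $h_i$ on $n'$ further examples. Using the exponential mechanism~\cite{MT07}, output $h_i$ w.p.\ proportional to $\exp(-\eps e_i/2)$. Each example is used in only one of these $k+1$ computations, and each computation is $\eps$-DP. So the learner is $\eps$-DP.

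Except w.p.\ $2^{-k}\le\beta/2$, some $h_i$ has error at most $\alpha/4$. By the Chernoff bound, a hypothesis with error at most $\alpha/4$ has $e_i\le\alpha n'/2$, and a hypothesis with error above $\alpha$ has $e_i>3\alpha n'/4$. For each hypothesis this fails w.p.\ at most $e^{-\alpha n'/32}\le\beta/(4k)$. If none of these failures occurs, the exponential mechanism picks a hypothesis with error above $\alpha$ w.p.\ at most $ke^{-\eps\alpha n'/8}\le\beta/4$. The total failure probability is at most $\beta$, and the number of examples is
\[
kn+n'=O\Big(\frac{K^\star}{\alpha\eps}\log\frac1\beta\Big).
\]

\end{document}
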